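\documentclass[reqno]{amsart}
\usepackage{amssymb, amsfonts}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\McN}{\mathscr M}
\newcommand{\Flip}{\mathscr F}
\newcommand{\Zed}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\maxspec}{MaxSpec}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Push}{Push}

\title[Three-dimensional polyhedra and projective unital $\ell$-groups]
{Three-dimensional polyhedra and the isomorphism problem for
projective lattice-ordered abelian groups with order unit}
\author{Claude}
\date{Autonomous unpublished manuscript}


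\begin{document}

\begin{abstract}
Finitely presented {\it unital $\ell$-groups} (lattice-ordered abelian
groups with order unit) are dual to rational polyhedra, and the projective
ones have a known geometric characterization. We ask whether they can be
classified. Markov's theorem obstructs the classification of polyhedra from
dimension four on, while two-dimensional polyhedra and closed oriented
three-manifolds can be recognized by algorithms. We prove that the
homeomorphism problem for three-dimensional polyhedra is unsolvable, even if
one of the two polyhedra is fixed and both are collapsible subsets of $\R^4$.
The homeomorphisms we construct are piecewise linear with integer
coefficients. It follows that some finitely generated projective unital
$\ell$-group with a three-dimensional maximal spectrum is unrecognizable,
and that the isomorphism problem is unsolvable for unital $\ell$-groups on
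four generators. For $\ell$-groups without a distinguished unit, three is
exactly the dimension at which the problem becomes unsolvable. The proof
combines Mihailova's fibre product with flips of lattice triangulations.
\end{abstract}

\maketitle

\section{Introduction: unital $\ell$-groups and the recognition of polyhedra}

The classification of unital $\ell$-groups has consequences outside ordered
algebra. These groups are categorically equivalent to the MV-algebras of
\L ukasiewicz logic, and the countable ones are the Elliott invariants of a
class of AF $C^*$-algebras, \cite{mun86}. Here an {\it $\ell$-group} is an
abelian group with a lattice order that is preserved by translations. It is
{\it unital} if it comes with an element $u\geq 0$ such that every element
lies below some multiple of $u$.

A {\it rational polyhedron} $P\subseteq\R^m$ is a finite union of closed
simplexes with rational vertices. A {\it $\Zed$-map} on $P$ is a continuous
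map that agrees, on each of finitely many rational simplexes covering $P$,
with an affine map having integer coefficients. A {\it $\Zed$-homeomorphism}
is a bijective $\Zed$-map whose inverse is a $\Zed$-map. The $\Zed$-maps
$P\to\R$ form a unital $\ell$-group $\McN(P)$, with unit the constant $1$.
We write $\maxspec(G)$ for the space of maximal ideals of $G$, which does not
depend on the choice of a unit.

\begin{proposition}
\label{proposition:duality}
{\rm (\cite[1.2, 4.2, 5.1, 5.2]{cabmun}, \cite{mun11})}
Up to isomorphism, the finitely presented unital $\ell$-groups are the
groups $\McN(P)$, for $P$ a rational polyhedron. Moreover:
\begin{itemize}
\item[(a)] Every rational polyhedron has a $\Zed$-homeomorphic copy in some
cube $[0,1]^m$. If $P\subseteq[0,1]^m$ is the zeroset of $g\in\McN([0,1]^m)$,
then $\McN(P)$ is the quotient of $\McN([0,1]^m)$ by the ideal generated
by $g$.
\item[(b)] $\McN(P)$ and $\McN(P')$ are unitally isomorphic iff $P$ and $P'$
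are $\Zed$-homeomorphic.
\item[(c)] $\maxspec(\McN(P))$ is homeomorphic to $P$.
\end{itemize}
\end{proposition}

A rational simplex is {\it regular} if the primitive integer vectors on the
rays through the points $(v,1)$, for $v$ a vertex, are part of a lattice
basis. A triangulation by regular simplexes is {\it strongly regular} if the
denominators of the vertices of each maximal simplex are coprime. If one
regular triangulation of $P$ has this property then all do,
\cite[2.5]{cabmun}. Projectivity is understood with respect to surjective
unital homomorphisms. The next result was proved by Cabrer and Mundici
\cite{cabmun} for collapsible polyhedra, and by Cabrer \cite{cab} in general.

\begin{proposition}
\label{proposition:projective}
For a rational polyhedron $P\subseteq[0,1]^m$, the unital $\ell$-group
$\McN(P)$ is projective iff $P$ is contractible, contains an integer point,
and has a strongly regular triangulation.
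\end{proposition}

Knowing which finitely presented groups are projective, one would like to
know when two of them are isomorphic. For $\ell$-groups without a
distinguished unit, the work of Baker \cite{bak} and Beynon \cite{bey}
identifies the isomorphism problem with the piecewise linear (PL)
homeomorphism problem for polyhedra. Glass and Madden \cite{glamad} deduced
from Markov's theorem \cite{mar} that it is unsolvable for ten generators.
Markov's theorem needs dimension at least four. The homeomorphism problem is
solvable for polyhedra of dimension at most two \cite{whi,odu}, and for closed
oriented three-manifolds \cite{kup}. We know of no earlier result, in either
direction, for arbitrary three-dimensional polyhedra.

A unit adds an arithmetical difficulty, because PL homeomorphic polyhedra are
seldom $\Zed$-homeomorphic. Two neighboring problems do have positive
solutions. Equivalence of rational polyhedra under a single element of
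${\rm GL}(m,\Zed)\ltimes\Zed^m$ is decidable \cite{mun19}, and lattice
polytopes are equidecomposable under this group iff they have the same
Ehrhart polynomial \cite{ltt}.

In Theorem \ref{theorem:main} we attach to every word $w$ in the generators of
a finitely presented group $\Lambda$ a collapsible three-dimensional rational
polyhedron $P_w\subseteq\R^4$. If $w=1$ in $\Lambda$ then $P_w$ is
$\Zed$-homeomorphic to the polyhedron $P_1$ of the empty word. Otherwise the
two are not even homeomorphic. Hence {\it the homeomorphism problem for
three-dimensional polyhedra is unsolvable} (Corollary
\ref{corollary:markov}). In Theorem \ref{theorem:groups} we derive the
unsolvability of the isomorphism problem for (i) projective unital
$\ell$-groups with three-dimensional maximal spectrum, (ii) unital
$\ell$-groups on four generators, and (iii) $\ell$-groups on five generators.
For $\ell$-groups without a distinguished unit, the dimension three is best
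possible.

The polyhedron $P_w$ is a book of three-dimensional pages bound along a disc.
Each page contains a marked tangle, and each relator of $\Lambda$ has its own
page. A homeomorphism of the book induces one braid on the disc, which must
extend over all pages at once. The braids that do so realize the fibre product
used by Mihailova \cite{mih} to obtain an unsolvable membership problem in a
product of two free groups. The motions of arcs over and under each other that
we use are familiar from \cite{hil,brehat}. That several handlebodies or
tangles with a common boundary can carry a complicated group is familiar from
the theory of trisections \cite{agk,meizup}. The link between lattice
triangulations and piecewise unimodular maps of the plane goes back to
Greenberg \cite{gre}.

We refer to \cite{mun11} for $\Zed$-maps and MV-algebras, and to \cite{farmar}
for braids and mapping classes. Numbered references to \cite{cabmun} follow
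its arXiv version.

\section{Lattice surfaces, flips and isotopies}
\label{section:flips}

Every permutation of the vertices of the triangle $\conv((0,0),(1,0),(0,1))$
is induced by an affine map with integer coefficients. A {\it lattice surface}
is a compact connected orientable surface $S$ with nonempty boundary, obtained
from finitely many copies of this triangle by gluing pairs of sides affinely.
Two sides of one triangle may be glued together. We let $V(S)$ be the set of
vertices. After two barycentric subdivisions at Farey mediants, $S$ becomes a
simplicial complex with a denominator attached to each vertex. The
construction of \cite[\S 4]{cabmun} then realizes $S$ as a rational
polyhedron, so that $\Zed$-maps on $S$ and on $S\times[0,1]$ make sense. A
planar surface made of unit lattice squares is regarded as a lattice surface,
by drawing the diagonal of slope $1$ in each square.

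Suppose an edge $e$ of $S$ is a side of two distinct triangles. Identify the
quadrilateral they form with the unit square, so that $e$ is a diagonal.
Replacing $e$ by the other diagonal gives a new lattice surface $S'$, called a
{\it flip} of $S$. The identity map of the square, together with the identity
on the other triangles, is a $\Zed$-homeomorphism $S\to S'$. Flipping back
gives its inverse. A {\it flip map} is a composite of such maps and of
isomorphisms of lattice surfaces.

We will use the following theorem, \cite{har,hat},
\cite[Proposition 3.8, Theorem 3.10]{fst}. Consider the graph whose vertices
are the isotopy classes of triangulations of $S$ with vertex set $V(S)$, loops
and multiple edges being allowed, and whose edges are flips. {\it This graph
is connected. Its fundamental group is generated by conjugates of squares and
pentagons.} A square comes from two flips in quadrilaterals with disjoint
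interiors. A pentagon consists of five flips inside a region formed by three
triangles.

\begin{lemma}
\label{lemma:flips}
Let $S$ and $S'$ be lattice surfaces.
\begin{itemize}
\item[(a)] Every homeomorphism $\phi\colon S\to S'$ that maps $V(S)$ onto
$V(S')$ and is affine on boundary edges is isotopic, rel
$\partial S\cup V(S)$, to a flip map.
\item[(b)] Every flip map $S\to S$ that is isotopic to the identity rel
$\partial S\cup V(S)$ is a product of maps $h^{-1}\pi h$ of the following
kind. The map $h\colon S\to S''$ is a flip map. The map $\pi$ is supported in
a pentagon formed by three triangles of $S''$, and is induced by a
$\Zed$-homeomorphism of the cut-open pentagon that fixes its boundary
pointwise.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Pull back the triangulation of $S'$ by $\phi$, and reach it from the
triangulation of $S$ by a sequence of flips. Compose the resulting flip map
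with the isomorphism of lattice surfaces induced by $\phi$.

(b) Moving all isomorphisms to the end, a flip map is given by a path in the
above graph followed by one isomorphism. If the map is isotopic to the
identity, the path is closed and the isomorphism is the tautological one.
Backtracking and squares contribute the identity map. Each pentagon
contributes a map of the stated form.
\end{proof}

The Alexander trick respects integer coefficients:

\begin{lemma}
\label{lemma:alexander}
Let $E$ be a convex lattice polygon and $v\in E\cap\Zed^2$. Let $f$ be a
$\Zed$-homeomorphism of $E$ that fixes $\partial E\cup\{v\}$ pointwise. Then
some $\Zed$-homeomorphism of $E\times[0,1]$ agrees with $f$ on $E\times\{0\}$,
and with the identity on $E\times\{1\}$ and on
$(\partial E\cup\{v\})\times[0,1]$.
\end{lemma}

\begin{proof}
On the cone with base $E\times\{0\}$ and apex $(v,1)$ we set
$$
\bigl(v+(1-t)(x-v),\,t\bigr)\mapsto\bigl(v+(1-t)(f(x)-v),\,t\bigr),
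\qquad x\in E,\ t\in[0,1].
$$
Outside the cone we take the identity. Over a piece of $E$ where
$f(x)=Ax+b$, the map is
$$(y,t)\mapsto\bigl(v+A(y-v)+(1-t)(Av+b-v),\,t\bigr),$$
which has integer coefficients. Its inverse is obtained from $f^{-1}$ in the
same way.
\end{proof}

\subsection*{Markings and the group of flip maps}
From now on $D=[0,L]\times[-3,3]$, for a large integer $L$. We let $\Flip$ be
the group of flip maps $D\to D$ that fix $\partial D$ pointwise. A
{\it marking} is a set $M$ of interior lattice points of $D$ lying on the axis
$\R\times\{0\}$. The homeomorphisms of $D$ that fix $\partial D\cup M$
pointwise, taken up to isotopy rel $\partial D\cup M$, form the group
$\Mod(M)$. Such a homeomorphism is {\it $M$-trivial} if its class in $\Mod(M)$
is $1$.

\begin{lemma}
\label{lemma:represent}
Let $\phi$ be a homeomorphism of $D$ that fixes $\partial D$ pointwise and maps
a marking $M$ onto a marking $M'$. Then $\phi$ is isotopic, rel
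$\partial D\cup M$, to some $f\in\Flip$. If $\phi$ is the identity on a
lattice rectangle $E$ contained in the interior of $D$, then $f$ can be chosen
to be the identity on $E$.
\end{lemma}

\begin{proof}
By an isotopy that is stationary on $\partial D\cup M$, and on $E$ in the
second case, we can arrange that $\phi$ permutes the lattice points of $D$.
Now apply Lemma \ref{lemma:flips}(a) to $D$, respectively to the closure of
$D\setminus E$.
\end{proof}

An isotopy between two $\Zed$-homeomorphisms cannot run through
$\Zed$-homeomorphisms in any useful sense. The next result provides a
substitute. It is essential that a slab of thickness one suffices, however
complicated $f$ may be.

\begin{proposition}
\label{proposition:absorb}
Let $M$ be a marking and let $f\in\Flip$ be $M$-trivial. Then some
$\Zed$-homeomorphism of $D\times[0,1]$ agrees with $f$ on $D\times\{0\}$, and
with the identity on $D\times\{1\}$ and on $(\partial D\cup M)\times[0,1]$.
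\end{proposition}

\begin{proof}
Let $\Flip_M$ be the group of those elements of $\Flip$ that fix $M$
pointwise. Let $\mathscr N$ consist of the elements of $\Flip_M$ having an
extension as in the statement. Extensions can be composed, inverted, and
conjugated by $g\times\id$ for $g\in\Flip_M$. So $\mathscr N$ is a normal
subgroup of $\Flip_M$.

\medskip\noindent{\it Claim.} If $f\in\Flip$ is isotopic to the identity rel
$\partial D\cup V(D)$, then $f\in\mathscr N$.

\medskip
We may assume that $f=h^{-1}\pi h$ as in Lemma \ref{lemma:flips}(b). Every
triangulation of a pentagon is a fan. So the cut-open pentagon is isomorphic
to the convex polygon
$$E=\conv((0,0),(2,0),(1,1),(0,1)),$$
triangulated from the vertex $(1,1)$. Apply Lemma \ref{lemma:alexander}, with
$v$ a vertex of $E$. The resulting map is the identity on
$\partial E\times[0,1]$. It therefore induces a $\Zed$-homeomorphism of
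$S''\times[0,1]$, which extends $\pi$ and fixes the top and
$(\partial S''\cup V(S''))\times[0,1]$ pointwise. Conjugation by $h\times\id$
proves the claim.

\medskip
Now let $f$ be $M$-trivial, and consider its class rel $\partial D\cup V(D)$.
By the Birman exact sequence \cite[Theorem 9.1]{farmar}, this class lies in
the braid group of the unmarked interior lattice points, moving in
$D\setminus M$. That group is generated by half twists about arcs joining two
unmarked points, and by full twists about arcs joining an unmarked point to a
point of $M$.

By the change of coordinates principle, each of these generators is conjugate
to a twist about a vertical unit segment, by a class fixing $M$ pointwise. For
a half twist we can take the segment from $(1,1)$ to $(1,2)$. For a full twist
involving $x\in M$ we can take the segment from $x$ to $x+(0,1)$. By Lemma
\ref{lemma:flips}(a), the conjugating class has a representative in $\Flip_M$.

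Such a unit segment lies in a $2\times3$ lattice rectangle $E\subseteq D$
whose only interior lattice points are its two ends. By Lemma
\ref{lemma:flips}(a), the twist is represented by a flip map supported in $E$.
This map belongs to $\mathscr N$ by Lemma \ref{lemma:alexander}, where $v=x$
for a full twist and $v$ is a corner of $E$ for a half twist. Thus $f$ is
isotopic rel $\partial D\cup V(D)$ to an element of $\mathscr N$. By the claim,
$f\in\mathscr N$.
\end{proof}

\section{Pages and combs}
\label{section:pages}

We call $D\times[0,3]$ the {\it page}, and identify $D$ with its bottom
$D\times\{0\}$. Let $J=\{a,a+1,\ldots,b\}\times\{0\}$ be a set of consecutive
lattice points of the axis. Its {\it box} and its {\it comb} are
$$
E_J=[a-1,b+1]\times[-2,2]
\quad\mbox{ and }\quad
c(J)=\bigl(J\times[0,2]\bigr)\cup\bigl(\conv(J)\times\{2\}\bigr).
$$
We always assume that $E_J$ lies in the interior of $D$. When $J$ has two
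elements, $c(J)$ is an arc joining them.

\begin{lemma}
\label{lemma:fold}
There is a $\Zed$-homeomorphism $\theta$ of the page that is the identity
outside the interior of $E_J\times[0,3]$, and satisfies
$\theta(c(J))\subseteq E_J\times[0,1]$.
\end{lemma}

\begin{proof}
In the rectangle $Y=[-2,2]\times[0,3]$ consider the two lattice paths
$$(0,0),(0,1),(0,2)\quad\mbox{ and }\quad(0,0),(0,1),(1,1).$$
Slit $Y$ along the first path, and then another copy of $Y$ along the second.
We obtain two lattice discs with the same number of boundary edges and the
same number of interior vertices. By Lemma \ref{lemma:flips}(a) there is a
flip map between them that matches corresponding boundary edges. Closing the
slits, we get a $\Zed$-homeomorphism $\psi$ of $Y$ that fixes $\partial Y$
pointwise and maps the first path onto the second.

Write $E_J\times[0,3]=[a-1,b+1]\times Y$. On $[a,b]\times Y$ let
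$\theta=\id\times\psi$. Extend $\theta$ over $[a-1,a]\times Y$ and
$[b,b+1]\times Y$ by Lemma \ref{lemma:alexander}, with $v$ a corner of $Y$,
and by the identity elsewhere. The comb lies in the product of $[a,b]$ with
the first path. Hence its image has height at most $1$.
\end{proof}

\begin{definition}
\label{definition:tangle}
Let $M$ be a marking. Let $J_1,J_2\subseteq M$ be sets of consecutive lattice
points with disjoint boxes, such that $E_{J_k}\cap M=J_k$ for $k=1,2$. The
associated {\it standard tangle} is
$$
\tau=c(J_1)\cup c(J_2)\cup\bigl((M\setminus(J_1\cup J_2))\times[0,3]\bigr).
$$
Given any subset $\tau$ of the page, we say that $f\in\Flip$ {\it extends over}
$\tau$ if some $\Zed$-homeomorphism of the page agrees with $f$ on the bottom
and fixes $\tau$ pointwise.
\end{definition}

The elements of $\Flip$ that extend over $\tau$ form a group. The following
lemma says that either comb can be carried around the other strands, passing
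underneath the other comb if necessary.

\begin{lemma}
\label{lemma:comb}
Let $\tau$ be a standard tangle and let $J\in\{J_1,J_2\}$. Let $\phi$ be an
$(M\setminus J)$-trivial homeomorphism of $D$ that is the identity on $E_J$.
Then every $f\in\Flip$ having the same class as $\phi$ in $\Mod(M)$ extends
over $\tau$.
\end{lemma}

\begin{proof}
Below height $1$ the tangle coincides with $M\times[0,1]$. So every $M$-trivial
element of $\Flip$ extends over $\tau$: use Proposition
\ref{proposition:absorb} on $D\times[0,1]$, and the identity above. By Lemma
\ref{lemma:represent} we may therefore assume that $f$ is the identity on
$E_J$.

Define a $\Zed$-homeomorphism $g$ of the page in three layers. On
$D\times[0,1]$ it is $f\times\id$. On $D\times[1,2]$ it is the map given by
Proposition \ref{proposition:absorb} for $f$ and the marking $M\setminus J$.
On $D\times[2,3]$ it is the identity.

Let $\theta$ be as in Lemma \ref{lemma:fold}. The set $\theta(\tau)$ consists
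of a subset of $E_J\times[0,1]$, vertical segments over $M\setminus J$, and the
horizontal bar of the other comb at height $2$. All of these are fixed
pointwise by $g$. Hence $\theta^{-1}g\theta$ fixes $\tau$ pointwise. It agrees
with $f$ on the bottom, because $\theta$ is the identity there.
\end{proof}

We now replace the two boxes by arbitrary discs. Let $M$ be a marking with
$|M|+5\leq L$. Let $A$ and $C$ be disjoint closed PL discs in the interior of
$D$, each meeting $M$, with no point of $M$ on their boundaries. Since
$|M|+5\leq L$, there is a standard tangle $\tau^*$, with data $M^*,J_1,J_2$,
such that
$$|M^*|=|M|,\qquad |J_1|=|A\cap M|,\qquad |J_2|=|C\cap M|.$$
Choose a homeomorphism $\chi$ of $D$ that fixes $\partial D$ pointwise and
carries $M^*,E_{J_1},E_{J_2}$ onto $M,A,C$. By Lemma \ref{lemma:represent},
$\chi$ is isotopic rel $\partial D\cup M^*$ to some $\kappa\in\Flip$. We put
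\begin{equation}
\label{equation:tangle}
\tau(M,A,C)=(\kappa\times\id)(\tau^*).
\end{equation}
This rational polyhedron consists of an {\it $A$-comb}, a {\it $C$-comb}, and
the vertical segments $\{x\}\times[0,3]$ for $x\in M\setminus(A\cup C)$. Its
dependence on the choices made will not matter.

\begin{proposition}
\label{proposition:page}
Let $\tau=\tau(M,A,C)$. Let $\mathscr E\subseteq\Mod(M)$ be the subgroup of the
classes of those $f\in\Flip$ that extend over $\tau$.
\begin{itemize}
\item[(a)] Every element of $\Flip$ whose class lies in $\mathscr E$ extends
over $\tau$.
\item[(b)] Let $U\in\{A,C\}$. If a homeomorphism $\phi$ is the identity on $U$
and is $(M\setminus U)$-trivial, then its class lies in $\mathscr E$.
\item[(c)] Let $N=M\setminus A$, and let $K$ be $\tau$ with its $A$-comb
deleted. The inclusion of $D\setminus N$ into $(D\times[0,3])\setminus K$ is
surjective on fundamental groups, with kernel normally generated by
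$\partial C$.
\item[(d)] If $|A\cap M|=2$, then the $A$-comb is an arc. In the complement of
$K$ it is homotopic, rel its ends, to an arc in $A$.
\end{itemize}
\end{proposition}

\begin{proof}
For (a) and (b), conjugate by $\kappa$ and apply Lemma \ref{lemma:comb}, to the
identity and to $\chi^{-1}\phi\chi$ respectively.

For (c) and (d) it suffices to consider a standard tangle, since $\kappa$ is
isotopic to $\chi$ rel $M^*$. In that case the complement of $K$ is homotopy
equivalent to $D\setminus N$ with a $2$-cell attached along $\partial E_{J_2}$,
namely a dome over the comb $c(J_2)$. The arc $c(J_1)$ projects vertically onto
a segment of $E_{J_1}$, without meeting $K$.
\end{proof}

\section{A book of tangles and the word problem}
\label{section:book}

\begin{lemma}
\label{lemma:presentation}
Every finitely presented group has a presentation
$$\Lambda=\langle x_1,\ldots,x_n\mid r_1,\ldots,r_s\rangle,\qquad s\geq1,$$
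in which each relator is a nonempty product $x_{k_1}\cdots x_{k_m}$ with
$k_1<\cdots<k_m$.
\end{lemma}

\begin{proof}
Start from a presentation with at least one generator. For each generator $y$
add a new generator $y'$ and the relator $yy'$, and write $y''=y$. Each of the
original relators can now be written as a positive word $y_1\cdots y_m$. For
each such word append new generators $u_1,\ldots,u_m$, in this order, to the
list of generators. Replace the word by the relators $u_1\cdots u_m$ and
$y_1'u_1,\ldots,y_m'u_m$.
\end{proof}

Fix such a presentation, and let $L=n+s+7$. On the axis of $D$ consider the
points
$$
o=(0,0),\qquad p_j=(j+1,0)\ \ (0\leq j\leq s),\qquad
q_k=(s+2+k,0)\ \ (1\leq k\leq n),
$$
and put $N=\{q_1,\ldots,q_n\}$. We identify $F=\pi_1(D\setminus N,o)$ with the
free group on $x_1,\ldots,x_n$. Here $x_k$ reaches $q_k$ from below the axis
and goes once around it, in the sense for which $x_1\cdots x_n$ is homotopic to
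a simple loop around $N$. Using the segment $[o,p_s]$, we also identify $F$
with $\pi_1(D\setminus N,p_j)$ for each $j$.

For each relator $r_i=x_{k_1}\cdots x_{k_m}$, take small discs around
$q_{k_1},\ldots,q_{k_m}$ and join them below the axis. We get a disc $C_i$,
lying to the right of the vertical line through $(s+2,0)$, whose boundary
represents the conjugacy class of $r_i^{\pm1}$. We also need the rectangles
\begin{align*}
A_i&=[i-\tfrac14,\,i+\tfrac54]\times[-\tfrac14,\tfrac14]
&&(1\leq i\leq s),\\
\Delta_i&=[i+\tfrac23,\,s+\tfrac43]\times[-\tfrac13,\tfrac13]
&&(0\leq i\leq s).
\end{align*}
Among the points $p_j$, the rectangle $A_i$ contains exactly $p_{i-1}$ and
$p_i$, and $\Delta_i$ contains exactly $p_i,\ldots,p_s$. Further,
$A_j\subseteq\Delta_i$ whenever $j>i$. Define the markings
$$
M_0=N\cup\{p_0\},\qquad M_i=N\cup\{p_{i-1},p_i\}\ \ (1\leq i\leq s),\qquad
M_{s+1}=N\cup\{p_s\}.
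$$

For $p\in\{p_0,p_s\}$ let
$$\Push_p\colon F\to\Mod(N\cup\{p\})$$
be the point-pushing homomorphism, \cite[\S4.2]{farmar}. Thus $\Push_p(g)$ is
the final stage of an isotopy rel $\partial D\cup N$ that starts at the
identity and drags $p$ along $g^{-1}$. By Lemma \ref{lemma:represent} we can
choose a representative $f_{x_k}\in\Flip$ of each class $\Push_{p_s}(x_k)$. For
every word $w$ in the letters $x_k^{\pm1}$, let $f_w$ be the corresponding
product of the maps $f_{x_k}^{\pm1}$. We write $1$ for the empty word.

\subsection*{The polyhedra $P_w$}
For an arc $\delta\subseteq D\setminus N$ from $o$ to a point $p$, let
$$
\sigma(\delta)=\bigl((N\cup\{o,p\})\times[0,3]\bigr)\cup
\bigl(\delta\times\{3\}\bigr).
$$
Recalling (\ref{equation:tangle}), we define $s+2$ subsets of the page by
$$
\tau_0=\sigma([o,p_0]),\qquad
\tau_i=\tau(M_i,A_i,C_i)\ \ (1\leq i\leq s),\qquad
\tau_{s+1}=\sigma(f_w([o,p_s])).
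$$
Only $\tau_{s+1}$ depends on $w$. To make $\tau_j$ topologically visible we
attach a {\it fin} along it, obtaining
$$
B_j=\bigl(D\times[0,3]\times\{0\}\bigr)\cup\bigl(\tau_j\times[0,1]\bigr).
$$
Let $a_j=(1,2j)$ and $b_j=(1,2j+1)$, for $0\leq j\leq s+1$. Each pair $a_j,b_j$
is a basis of $\Zed^2$, and the cones spanned by distinct pairs meet only at
the origin. So the map $(x,t,y)\mapsto(x,\,ta_j+yb_j)$ is a
$\Zed$-homeomorphism of $B_j$ onto a rational polyhedron in $\R^2\times\R^2$,
with which we identify it. Any two of these polyhedra intersect exactly in
$D$. We put
\begin{equation}
\label{equation:book}
P_w=B_0\cup B_1\cup\cdots\cup B_{s+1}\subseteq\R^4.
\end{equation}
This three-dimensional rational polyhedron can be computed from $w$, since
$f_w$ is a composite of maps from a fixed finite list. It is collapsible: the
fins collapse onto the pages, and the pages onto $D$.

\begin{theorem}
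\label{theorem:main}
For every word $w$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $w=1$ in $\Lambda$;
\item[(ii)] $P_w$ is $\Zed$-homeomorphic to $P_1$;
\item[(iii)] $P_w$ is homeomorphic to $P_1$.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (ii)$\Rightarrow$(iii) is trivial.

\medskip
(iii)$\Rightarrow$(i). Let $B$ be the union of the $s+2$ pages, without their
fins. Then $B$ is the closure of the set of points of $P_w$ having a
neighborhood homeomorphic to $\R^3$. The closure of $P_w\setminus B$ meets $B$
in the graph $\tau_0\cup\cdots\cup\tau_{s+1}$. So a homeomorphism $P_w\to P_1$
preserves $B$, and maps the graph of $P_w$ onto the graph of $P_1$.

The graph of $P_w$ is the disjoint union of two parts, $K$ and $\gamma_w$. The
part $K$ consists of the components of the $\tau_j$ that meet $N$, and does not
depend on $w$. Each component of $K$ contains a point of $N$, at which
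$s+2\geq3$ edges meet. The part $\gamma_w$ is a simple closed curve. It goes
from $o$ to $p_0$ through page $0$, from $p_{i-1}$ to $p_i$ through page $i$
for $i=1,\ldots,s$, and back to $o$ through the last page. Thus $\gamma_w$ is
the only component of the graph that is a circle. Our homeomorphism therefore
restricts to a homeomorphism of $B\setminus K$ taking $\gamma_w$ to $\gamma_1$.

In the first and in the last page, the complement of $K$ is
$(D\setminus N)\times[0,3]$. By Proposition \ref{proposition:page}(c) and van
Kampen's theorem, the inclusion of $D\setminus N$ gives
$$\pi_1(B\setminus K)=F/\langle\!\langle r_1,\ldots,r_s\rangle\!\rangle=\Lambda.$$
By Proposition \ref{proposition:page}(d), $\gamma_w$ is homotopic in
$B\setminus K$ to the segment $[o,p_s]$ followed by the reverse of the arc
$f_w([o,p_s])$. By the definition of $\Push$, this loop represents $w$. In
particular $\gamma_1$ is null-homotopic in $B\setminus K$. Hence so is
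$\gamma_w$, which means that $w=1$ in $\Lambda$.

\medskip
(i)$\Rightarrow$(ii). Let $M=N\cup\{p_0,\ldots,p_s\}$. For $\beta\in\Mod(M)$ we
denote by $\beta_j$ its image in $\Mod(M_j)$. For $1\leq i\leq s$ let
$\mathscr E_i\subseteq\Mod(M_i)$ be the subgroup attached to $\tau_i$ in
Proposition \ref{proposition:page}. Then
$$
\Omega=\{\beta\in\Mod(M)\mid\beta_i\in\mathscr E_i\mbox{ for all }i=1,\ldots,s\}
$$
is a subgroup of $\Mod(M)$, and
$$
R=\{g\in F\mid\mbox{some }\beta\in\Omega\mbox{ has }\beta_0=1\mbox{ and }
\beta_{s+1}=\Push_{p_s}(g)\}
$$
is a subgroup of $F$.

\medskip\noindent{\it Claim 1.} $R$ is normal in $F$.

\medskip
Given $g\in F$, drag the whole rectangle $\Delta_0$ along $g^{-1}$ by an
isotopy rel $\partial D\cup N$, bringing it back to its initial position
pointwise. The resulting homeomorphism is $N$-trivial, and is the identity on
every $A_i$. Since $M_i\setminus A_i=N$, its class $\beta'$ lies in $\Omega$ by
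Proposition \ref{proposition:page}(b). Moreover,
$$\beta'_0=\Push_{p_0}(g)\quad\mbox{ and }\quad\beta'_{s+1}=\Push_{p_s}(g).$$
If $\beta\in\Omega$ witnesses that $h\in R$, then $\beta'\beta\beta'^{-1}$
witnesses that $ghg^{-1}\in R$.

\medskip\noindent{\it Claim 2.} For each $i=1,\ldots,s$, the group $R$ contains
a conjugate of $r_i^{\pm1}$.

\medskip
Join $\Delta_i$ to $C_i$ by a band that avoids $M$, and thicken the union
slightly. We get a disc $U$ with
$$U\cap M=(C_i\cap N)\cup\{p_i,\ldots,p_s\}.$$
Let $\phi=T_{\partial U}T_{\partial C_i}^{-1}$. Here each Dehn twist is
supported in a thin collar just outside the corresponding disc, so that $\phi$
is the identity on $C_i\cup\Delta_i$. Let $\beta\in\Mod(M)$ be the class of
$\phi$. We compute each $\beta_j$.

\smallskip
{\it Case $0\leq j<i$.} The annulus between $\partial C_i$ and $\partial U$
contains no point of $M_j$. The two twists cancel, and $\beta_j=1$.

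\smallskip
{\it Case $j=i$.} The disc $C_i$ contains no point of $M_i\setminus C_i$, and
$U$ contains exactly one, namely $p_i$. So both twists are
$(M_i\setminus C_i)$-trivial. Since $\phi$ is the identity on $C_i$,
Proposition \ref{proposition:page}(b) gives $\beta_i\in\mathscr E_i$.

\smallskip
{\it Case $i<j\leq s$.} The annulus contains no point of $N$, so $\phi$ is
$N$-trivial. It is the identity on $A_j\subseteq\Delta_i$. Again by Proposition
\ref{proposition:page}(b), $\beta_j\in\mathscr E_j$.

\smallskip
{\it Case $j=s+1$.} The annulus contains exactly one point of $M_{s+1}$, namely
$p_s$. Hence $\beta_{s+1}$ pushes $p_s$ once around the annulus,
\cite[Fact 4.7]{farmar}. That is, $\beta_{s+1}=\Push_{p_s}(g)$ for some
conjugate $g$ of $r_i^{\pm1}$.

\smallskip
Thus $\beta\in\Omega$ witnesses that $g\in R$, and Claim 2 is proved.

\medskip
By the two claims, $R$ contains the normal closure of the relators. If $w=1$ in
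$\Lambda$, there is then $\beta\in\Omega$ with $\beta_0=1$ and
$\beta_{s+1}=\Push_{p_s}(w)$. Choose a representative $f\in\Flip$ of $\beta$.
For each $j$ we construct a $\Zed$-homeomorphism $g_j$ of the page that agrees
with $f$ on the bottom, and maps the set $\tau_j$ of $P_1$ onto the set
$\tau_j$ of $P_w$.

For $1\leq j\leq s$ it is given by Proposition \ref{proposition:page}(a). For
$j=0$, the map $f$ is $M_0$-trivial. We use Proposition
\ref{proposition:absorb} on $D\times[0,1]$ and the identity above. The map so
obtained fixes $\tau_0$ pointwise. For $j=s+1$, the map $f_w^{-1}f$ is
$M_{s+1}$-trivial. The same construction extends it to a map $g'$ that fixes
$\sigma([o,p_s])$ pointwise, and we let $g_{s+1}=(f_w\times\id)\circ g'$.

Finally, extend each $g_j$ to the fin by $g_j\times\id$. The resulting maps
agree on $D$, and together they form a $\Zed$-homeomorphism of $P_1$ onto
$P_w$.
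\end{proof}

For the rest of the paper $\Lambda$ is a finitely presented group with
unsolvable word problem. Such a group exists by the Novikov--Boone theorem,
\cite[Chapter 12]{rot}.

\begin{corollary}
\label{corollary:markov}
There is a collapsible three-dimensional rational polyhedron $X\subseteq\R^4$
such that no algorithm decides whether a given collapsible three-dimensional
rational polyhedron in $\R^4$ is homeomorphic to $X$. The same holds for PL
homeomorphism and for $\Zed$-homeomorphism.
\end{corollary}

\begin{proof}
Take $X=P_1$ and apply Theorem \ref{theorem:main}.
\end{proof}

\begin{corollary}
\label{corollary:stellar}
There is no computable function $b$ with the following property: any two
simplicial complexes that are PL homeomorphic to $X$ and have at most $m$
simplexes are connected, up to isomorphism, by at most $b(m)$ stellar
subdivisions and inverse stellar subdivisions.
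\end{corollary}

\begin{proof}
Only finitely many complexes arise, up to isomorphism, from a given one by a
bounded number of these moves, and they can be listed. Given $b$, we could
compare triangulations of $P_w$ and of $X$, and so decide whether the two
polyhedra are PL homeomorphic.
\end{proof}

\section{Unrecognizable projective unital $\ell$-groups}

We now return to $\ell$-groups. In the decision problems below, the input is a
finite presentation. By the {\it dimension} of a finitely presented (unital)
$\ell$-group we mean the dimension of its maximal spectrum. As in
\cite{cabmun}, the generators of a unital $\ell$-group are taken in the
interval $[0,u]$, and $u$ is not counted among them.

\begin{lemma}
\label{lemma:projective}
For every word $w$, the unital $\ell$-group $\McN(P_w)$ is finitely generated
projective.
\end{lemma}

\begin{proof}
The polyhedron $P_w$ is contractible and contains integer points. Each $B_j$ is
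$\Zed$-homeomorphic to a union of unit lattice cubes and unit lattice squares.
The $\Zed$-homeomorphism is the identity for $j=0$, is induced by the map
$\kappa$ of (\ref{equation:tangle}) for $1\leq j\leq s$, and is induced by
$f_w$ for $j=s+1$. Such a union has a regular triangulation with integer
vertices. A $\Zed$-homeomorphism preserves denominators, and it preserves the
regularity of every simplex on which it is affine. So all regular
triangulations of $B_j$ are strongly regular.

Take a regular triangulation of $P_w$ in which each $B_j$ is a subcomplex. Each
of its maximal simplexes is maximal in some $B_j$, so the triangulation is
strongly regular. The three conditions of Proposition
\ref{proposition:projective} pass to a $\Zed$-homeomorphic copy of $P_w$ in a
cube, and the lemma follows.
\end{proof}

\begin{lemma}
\label{lemma:four}
There are $v\in\Zed^4$ and a prime $d$, independent of $w$, such that
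$$P'_w=\tfrac1d(P_w+v)\subseteq[0,1]^4,$$
and such that $P'_w$ is $\Zed$-homeomorphic to $P'_1$ whenever $w=1$ in
$\Lambda$.
\end{lemma}

\begin{proof}
All the $P_w$ lie in one bounded set. They also lie in the union of finitely
many hyperplanes $\{\lambda_k=m_k\}$, independent of $w$, where each
$\lambda_k$ is a nonzero integer linear form and $m_k\in\Zed$. Indeed, write
the points of $\R^4$ as $(x,z)$ with $x,z\in\R^2$. Page $j$ lies in the
hyperplane $\det(a_j,z)=0$. The vertical segments of each $\tau_j$ lie over
points of the axis of $D$, so their fins lie in the hyperplane where the second
coordinate of $x$ vanishes. The rest of $\tau_j$ lies at height $t=2$ or $t=3$,
and its fin lies in the hyperplane $\det(z,b_j)=t$.

Choose $v$ so that every $P_w+v$ lies in the positive orthant, and every
integer $m'_k=m_k+\lambda_k(v)$ is nonzero. Choose a prime $d$ larger than all
$|m'_k|$, and large enough for the inclusion in the statement. Then $P'_w$ lies
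in the union of the hyperplanes $\{\lambda_k=m'_k/d\}$. As $m'_k$ is prime to
$d$, on each of them the constant $1/d$ agrees with an affine function having
integer coefficients.

Now suppose $w=1$ in $\Lambda$. Theorem \ref{theorem:main} gives a
$\Zed$-homeomorphism $P_1\to P_w$. Conjugate it by $y\mapsto(y+v)/d$. An affine
piece $y\mapsto Ay+b$ becomes
$$y\mapsto Ay+\tfrac1d(b+v-Av).$$
By the previous paragraph, on each of our hyperplanes this agrees with an
affine map having integer coefficients. The same applies to the inverse.
\end{proof}

\begin{theorem}
\label{theorem:groups}
\hfill
\begin{itemize}
\item[(I)] There is a finitely generated projective unital $\ell$-group $(G,u)$
of dimension $3$, and an integer $m$, such that no algorithm decides whether a
given $m$-generator projective unital $\ell$-group of dimension $3$ is unitally
isomorphic to $(G,u)$.

\item[(II)] There is a finitely presented unital $\ell$-group $(G',u')$ of
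dimension $3$ on four generators, such that no algorithm decides whether a
given finitely presented unital $\ell$-group of dimension $3$ on four
generators is unitally isomorphic to $(G',u')$.

\item[(III)] The isomorphism problem for finitely presented (equivalently,
finitely generated projective) $\ell$-groups of dimension at most $k$ is
solvable iff $k\leq2$. It is unsolvable for those of dimension $3$ on five
generators, even when one of the two $\ell$-groups is fixed.
\end{itemize}
\end{theorem}

\begin{proof}
We first note that a presentation of $\McN(P)$ can be computed from a rational
polyhedron $P\subseteq[0,1]^m$. Write $P$ as a finite union of finite
intersections of half-spaces $\{\lambda_{ik}\leq0\}$, where the $\lambda_{ik}$
are affine functions with integer coefficients. Then $P$ is the zeroset of
$\bigwedge_i\bigvee_k(\lambda_{ik}\vee0)$, and Proposition
\ref{proposition:duality}(a) applies.

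\medskip
(I) All the $P_w$ lie in one rational box in $\R^4$. Fix a
$\Zed$-homeomorphism of this box into some cube $[0,1]^m$. It lets us compute
from $w$ a presentation of $\McN(P_w)$ on $m$ generators. By Lemma
\ref{lemma:projective} and Proposition \ref{proposition:duality}(c), this
unital $\ell$-group is projective of dimension $3$. By Proposition
\ref{proposition:duality}(b) and Theorem \ref{theorem:main}, it is unitally
isomorphic to $(G,u)=\McN(P_1)$ iff $w=1$ in $\Lambda$.

\medskip
(II) Let $(G',u')=\McN(P'_1)$. If $w=1$ in $\Lambda$, then $\McN(P'_w)$ is
unitally isomorphic to $(G',u')$ by Lemma \ref{lemma:four}. Conversely, such an
isomorphism makes $P'_w$ homeomorphic to $P'_1$. Then $P_w$ is homeomorphic to
$P_1$, and $w=1$ in $\Lambda$ by Theorem \ref{theorem:main}.

\medskip
(III) As an $\ell$-group, $\McN(P_w)$ is the restriction of the free
$\ell$-group on five generators to the rational polyhedral cone over
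$P_w\times\{1\}$. By \cite{bak,bey} it is presented by a single relator having
this cone as its zeroset, and such a relator can be computed as above. If $w=1$
in $\Lambda$, then $\McN(P_w)$ is isomorphic to $\McN(P_1)$. Conversely, an
isomorphism of these $\ell$-groups, unital or not, induces a homeomorphism of
their maximal spectra $P_w$ and $P_1$. By Theorem \ref{theorem:main} it forces
$w=1$ in $\Lambda$.

The positive statement is a combination of known results. From a finite
presentation one computes the cone on which the relators vanish. Its
intersection with the boundary of a cube centered at the origin is a rational
polyhedron, homeomorphic to the maximal spectrum. By \cite{bey}, two finitely
presented $\ell$-groups are isomorphic iff these polyhedra are PL homeomorphic.
In dimension at most two this is decidable, \cite{whi,odu}.
\end{proof}

The equivalence of \cite{mun86} translates (I) and (II) into statements on
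MV-algebras. For instance, no algorithm decides whether two formulas of
\L ukasiewicz logic in four variables have isomorphic Lindenbaum algebras.

\begin{remark}
\label{remark:open}
The map $f_w$ induces a $\Zed$-homeomorphism between the last pages, fins
included, of $P_1$ and of $P_w$, and it maps $D$ onto itself. The other pages
do not depend on $w$. So all the projective groups $\McN(P_w)$ have
contractible spectra and the same number of maximal ideals of each rank. What
separates them is the word problem of $\Lambda$.

Our results leave three cases of the isomorphism problem undecided: unital
$\ell$-groups of dimension $2$, unital $\ell$-groups on two or three
generators, and $\ell$-groups on four generators. In each case the polyhedra
involved are two-dimensional or lie in the three-sphere, and the construction
of Section \ref{section:book} is not available.
\end{remark}

\begin{thebibliography}{99}

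\bibitem{agk} A. Abrams, D. Gay, R. Kirby, Group trisections and smooth
4-manifolds, {\it Geom. Topol.} 22 (2018) 1537--1545.

\bibitem{bak} K. A. Baker, Free vector lattices, {\it Canad. J. Math.} 20
(1968) 58--66.

\bibitem{bey} W. M. Beynon, Applications of duality in the theory of finitely
generated lattice-ordered abelian groups, {\it Canad. J. Math.} 29 (1977)
243--254.

\bibitem{brehat} T. Brendle, A. Hatcher, Configuration spaces of rings and
wickets, {\it Comment. Math. Helv.} 88 (2013) 131--162.

\bibitem{cab} L. M. Cabrer, Rational simplicial geometry and projective unital
lattice-ordered abelian groups, arXiv:1405.7118.

\bibitem{cabmun} L. M. Cabrer, D. Mundici, Rational polyhedra and projective
lattice-ordered abelian groups with order unit, {\it Commun. Contemp. Math.} 14
(2012); arXiv:0907.3064.

\bibitem{farmar} B. Farb, D. Margalit, {\it A primer on mapping class groups},
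Princeton University Press, 2012.

\bibitem{fst} S. Fomin, M. Shapiro, D. Thurston, Cluster algebras and
triangulated surfaces. Part I: Cluster complexes, {\it Acta Math.} 201 (2008)
83--146.

\bibitem{glamad} A. M. W. Glass, J. J. Madden, The word problem versus the
isomorphism problem, {\it J. London Math. Soc.} (2) 30 (1984) 53--61.

\bibitem{gre} P. Greenberg, Piecewise ${\rm SL}_2\Zed$ geometry, {\it Trans.
Amer. Math. Soc.} 335 (1993) 705--720.

\bibitem{har} J. Harer, The virtual cohomological dimension of the mapping
class group of an orientable surface, {\it Invent. Math.} 84 (1986) 157--176.

\bibitem{hat} A. Hatcher, On triangulations of surfaces, {\it Topology Appl.}
40 (1991) 189--194.

\bibitem{hil} H. M. Hilden, Generators for two groups related to the braid
group, {\it Pacific J. Math.} 59 (1975) 475--486.

\bibitem{kup} G. Kuperberg, Algorithmic homeomorphism of 3-manifolds as a
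corollary of geometrization, {\it Pacific J. Math.} 301 (2019) 189--241.

\bibitem{ltt} F. Liu, J. Tang, S. Tao, Ehrhart-equivalent lattice polytopes are
${\rm GL}_d(\Zed)$-equidecomposable, arXiv:2612.05174.

\bibitem{mar} A. A. Markov, Insolubility of the problem of homeomorphy, in:
{\it Proceedings of the International Congress of Mathematicians 1958},
Cambridge University Press, 1960, 300--306.

\bibitem{meizup} J. Meier, A. Zupan, Bridge trisections of knotted surfaces in
$S^4$, {\it Trans. Amer. Math. Soc.} 369 (2017) 7343--7386.

\bibitem{mih} K. A. Mihailova, The occurrence problem for direct products of
groups, {\it Dokl. Akad. Nauk SSSR} 119 (1958) 1103--1105.

\bibitem{mun86} D. Mundici, Interpretation of AF $C^*$-algebras in
\L ukasiewicz sentential calculus, {\it J. Funct. Anal.} 65 (1986) 15--63.

\bibitem{mun11} D. Mundici, {\it Advanced \L ukasiewicz calculus and
MV-algebras}, Trends in Logic 35, Springer, 2011.

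\bibitem{mun19} D. Mundici, Basic geometry of the affine group over $\Zed$,
arXiv:1902.00971.

\bibitem{odu} C. \'O D\'unlaing, C. Watt, D. Wilkins, Homeomorphism of
2-complexes is equivalent to graph isomorphism, {\it Internat. J. Comput. Geom.
Appl.} 10 (2000) 453--476.

\bibitem{rot} J. J. Rotman, {\it An introduction to the theory of groups},
4th edition, Springer, 1995.

\bibitem{whi} E. F. Whittlesey, Finite surfaces: a study of finite 2-complexes,
{\it Math. Mag.} 34 (1960) 11--22, 67--80.

\end{thebibliography}

\end{document}
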